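# Lee-Yang Zeros at First-Order Phase Transitions without a Degeneracy-Removing Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the partition function zeros of lattice contour models with holomorphic weights, for periodic, free and weak boundary conditions. Coexisting phases need not have distinct derivatives: this hypothesis is replaced by a unique continuation theorem for the metastable free energies. Unless phases coexisting on an open set can cancel, the zeros have an explicit limiting density. They are then determined with exponentially small error outside an exceptional set on which at least four phases coexist. Examples show that neither restriction can be dropped.

---

Yang and Lee [1] proposed to study phase transitions through the complex zeros of the partition function. For first-order transitions, Biskup, Borgs, Chayes, Kleinwaks and Kotecký [2] showed that the zeros are exponentially close to the points where two metastable phases cancel. Their theory, proved in [3,4], uses periodic boundary conditions and a degeneracy-removing condition: the derivatives of the ground state energies must be uniformly separated. Near a point where $q\ge3$ phases coexist, [3] adds a convexity assumption and obtains the accuracy $L^{-d-d/q}$.

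For sums of powers of analytic functions, the limit set of the zeros is known without any condition on derivatives [5]. Free energies, however, have essential singularities at coexistence [6], and smooth functions can agree to infinite order without being equal.

This paper has three aims. We show that metastable free energies obey a unique continuation principle despite their singularities. We use it to remove the degeneracy-removing condition, and we identify the obstructions that remain. We also treat free and weak boundary conditions, an extension anticipated in [3]; for real weights they were analyzed in [7].

***Main Result:*** Let $d\ge2$, and let $\Lambda$ be the torus or the box of side $L$, with $V=L^d$. Let $B$ be the set of sites on the faces of the box, with $B=\emptyset$ on the torus. Sites at $\ell^\infty$-distance one are adjacent. The diameter of a set is the side of the smallest cube containing it.

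A configuration $\omega$ gives each site a label in $\{1,\dots,r\}$ or the mark $*$, and adjacent sites never carry different labels. A *contour* $\gamma$ is a component of the marked sites, together with the labels adjacent to it. It has $|\gamma|$ sites. Put
$$Z_L=\sum_\omega\ \prod_{x:\,\omega_x\ne *}e^{-e_{\omega_x,x}}\prod_\gamma\rho(\gamma).$$
The energies and weights are holomorphic in $z$ on a fixed neighborhood of the closure of a bounded open set $O$. There we assume:

- **(H1)** Off $B$, $e_{m,x}=e_m$. On $B$, $e_{m,x}$ depends only on $m$ and the faces containing $x$, and $|e_{m,x}-e_m|\le b$.
- **(H2)** The weight of a contour of diameter at most $L/2$ depends only on its labeled shape, up to translation, and on the faces it meets.
- **(H3)** $|\rho(\gamma)|\le \exp[-(\tau+\min_m\operatorname{Re}e_m)|\gamma|]$, where $\tau\ge\tau_0(d,r,b)$.

We construct $C^\infty$ functions $f_m$ and $s_{m,j}$, independent of $L$. Set $\Phi_m=Vf_m$ on the torus and $\Phi_m=Vf_m+\sum_{j<d}L^js_{m,j}$ in the box. Labels having the same $\Phi_m$ for all $L$ form one *phase*, of degeneracy $q_m$. Then
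$$Z_L=F_L+O(e^{-L}M_L),\qquad F_L=\sum_m q_me^{-\Phi_m},\qquad M_L=\max_m|e^{-\Phi_m}|.\tag{1}$$

Write $f=\min_m\operatorname{Re}f_m$, $a_m=\operatorname{Re}f_m-f$ and $f_m'=\partial_zf_m$. The phases in $Q(z)=\{m:a_m(z)=0\}$ are *stable*. Two stable phases are *tangent* at $z$ if all derivatives of $f_m-f_n$ of positive order vanish there. Tangency divides $Q(z)$ into *classes*. Define
$$E=\{z:\ Q(z)\text{ has at least three classes, not all singletons}\}.$$
In particular, **$E$ is empty if no more than three phases coexist anywhere.**

Let $U$ be the set of points near which $Q$ is constant, and let $\mathcal G=O\setminus U$.

**Theorem 1.** *If $Q(z_0)$ is one class, then $z_0\in U$. If it has two classes, then for some $k\ge1$ the set $\mathcal G$ consists near $z_0$ of $2k$ smooth arcs meeting at equal angles. In the sectors between them, $Q$ equals the two classes alternately.*

On a component of $U$, the stable $f_m$ are holomorphic and have equal real parts. Hence $A_L=|\sum_{m\in Q}q_me^{-V(f_m-f)}|$ is constant there. A sequence $L\to\infty$ is *nonresonant* in either of two cases:

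- no two phases coexist on an open set;
- $\Lambda$ is the torus and, on each component of $U$, eventually $A_L\ge1/V$.

On the torus such sequences always exist. Indeed, by Weyl's theorem, $\zeta^{L^d}$ can be made to tend to 1 for countably many unimodular $\zeta$ at once.

A *cell* is a component of $\{|Z_L|<e^{-L/2}M_L\}$. By (1), for large $L$ every zero of $Z_L$ and every solution of
$$F_L(z)=0\tag{2}$$
lies in a cell. A cell with closure in $O$ contains equally many of each, when solutions are counted by topological degree. Call a cell *sharp*, with constants $c,p>0$, if it has diameter at most $e^{-cL}$, contains at most $p$ zeros, and lies within $e^{-cL}$ of a zero.

**Theorem 2.** *Let $\mathcal K\subset O$ be compact. Statements (a)–(c) hold along every nonresonant sequence.*

*(a) The counting measure of the zeros, divided by $V$, converges vaguely to $\mu=-\frac1{2\pi}\Delta f$. The set $\mathcal G$ is covered by countably many smooth arcs, and $\mu$ has density $\frac1{2\pi}\max_{m,n\in Q(z)}|f_m'-f_n'|$ with respect to length on $\mathcal G$.*

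*(b) If $\mathcal K\cap E=\emptyset$, there are $c,p$ such that, for large $L$, every cell meeting $\mathcal K$ is sharp.*

*(c) On the torus, even if $\mathcal K$ meets $E$, all but $o(V)$ of the zeros in $\mathcal K$ lie in sharp cells. Here $c$ and $p$ depend only on $r$.*

*(d) In the box, multiply the weight of label $m$ at one corner by $t_m\in[1,2]$, increasing $b$ by one. For almost every $t$, the conclusions of (a) and (b) hold along all $L$, with no condition on resonance or on $E$.*

Near a point where only $m$ and $n$ are stable, the other terms of $F_L$ can be absorbed in the error. Then (2) reads $\Phi_m-\Phi_n=\log(q_m/q_n)+\pi i$ modulo $2\pi i$, which on the torus is the pair of equations in [2]. For large $\tau$, the degeneracy-removing condition makes $E$ empty and every sequence nonresonant.

One would like (b) to hold on $E$ as well. This is false as soon as there are four phases.

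**Theorem 3.** *For every large $\tau$ there is a contour model on the three-dimensional torus with four phases, no two coexisting on an open set, having the following property. For infinitely many $L$ there are discs $D_L$, shrinking to a point of $O$, that contain only $O(L)$ zeros of $Z_L$. Yet the concentric disc of half the radius contains at least $cL^{5/4}$ solutions of (2), mutually at least $c/V$ apart.*

The idea behind Theorem 1 is that the failure of the Cauchy-Riemann equations for $f_m$ is controlled by the instability $a_m$. Differences of competing free energies therefore satisfy $|\bar\partial g|\le C|g|$, which implies unique continuation. We first give the proofs and then turn to the examples.

***Contour Expansion:*** We follow the scheme of [7,8], including the proof because we need complex weights, a boundary and additional regularity together. Put
$$\beta=b+3,\qquad\lambda=4d\beta+1,\qquad\kappa=12\lambda,\qquad\epsilon=e^{-\tau/8}.$$
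We also allow $\Lambda=\mathbb Z^d$, with the weights supplied by (H2). For finite $W$, let $\partial W$ be the set of its sites with fewer than $3^d-1$ neighbors in $W$. If $W$ is the whole torus, set $|\partial W|=1$.

A contour is *local* if it is finite (in $\mathbb Z^d$), has diameter at most $L/2$ (torus), or has a complementary component with more than $V/2$ sites (box). Otherwise it is *global*. The infinite or majority component of the complement of a local contour is its exterior. The other components form $\operatorname{Int}\gamma$. Put $\operatorname{Vol}\gamma=\gamma\cup\operatorname{Int}\gamma$ and $\ell(\gamma)=\operatorname{diam}\operatorname{Vol}\gamma$.

In a graph whose cycles are generated by triangles, the neighbors of a connected set within any one complementary component form a connected set [9]. This applies to $\mathbb Z^d$ and the box, and to local contours on the torus by lifting. So each complementary component of a local contour has one label, and paths can be rerouted around its volume. Two non-adjacent local contours are nested or have non-adjacent volumes. A contour inside a local contour is local.

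For local contours,
$$\ell(\gamma)\le2|\gamma|,\qquad|\partial\operatorname{Int}\gamma|\le C|\gamma|,\qquad|\operatorname{Vol}\gamma|\le C\ell(\gamma)|\gamma|.\tag{3}$$
Global contours satisfy $|\gamma|\ge(L+|\partial\Lambda|)/C$.

The first bound holds because a contour of diameter at most $L/2$ has the same diameter as its volume. Since $|A|\le|\partial A|\operatorname{diam}A$, the others need proof only in the box. Let $|A|\le V/2$, and let $N$ nearest-neighbor edges join $A$ to $\Lambda\setminus A$. Join all ordered pairs of sites by correcting one coordinate at a time. Each edge is used at most $LV$ times, so $|A|\le2LN$. An axis-parallel line meeting $A$ either lies in $A$ or contains one of the $N$ edges. Hence $|A\cap B|\le2d|A|/L+2N\le CN$. Apply these inequalities to $\operatorname{Vol}\gamma$, or to the complementary components of a global contour.

An *$m$-contour* is a local contour with exterior label $m$. It *lies in* $W$ if $W$ contains its volume and all sites adjacent to that volume. Let $Z_m(W)$ be the total weight, counted in $W$, of configurations whose contours lie in $W$ and which equal $m$ outside their volumes. Write $e_m(W)=\sum_{x\in W}e_{m,x}$, and let $\operatorname{Int}_l\gamma$ be the part of the interior with label $l$. Iterating the decomposition into external contours gives
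$$Z_m(W)=e^{-e_m(W)}\sum\prod_\gamma K(\gamma),\qquad K(\gamma)=\rho(\gamma)e^{e_m(\gamma)}\prod_l\frac{Z_l(\operatorname{Int}_l\gamma)}{Z_m(\operatorname{Int}_l\gamma)},$$
provided no denominator vanishes. The sum runs over families of disjoint, non-adjacent $m$-contours lying in $W$. Restricting it to $\ell(\gamma)\le n$ defines $Z_m^n(W)$.

Call $\gamma$ *damped* if $K(\gamma)$ is defined and $|K(\gamma)|\le e^{-\tau|\gamma|/2}$. At most $C^s$ local contours of size $s$ contain a given site in their volume. For damped contours, the Kotecký-Preiss theorem [10] therefore expands the logarithm of the sum as $\sum_X\phi(X)$ over clusters, with
$$\sum_{X:\,x\in\operatorname{Vol}X}|\phi(X)|e^{\tau\|X\|/4}\le1.\tag{4}$$
Here $\|X\|$ is the total size of the contours of $X$, and $\operatorname{Vol}X$ is the union of their volumes. The term $\phi(X)$ depends holomorphically on their weights alone.

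Fix $z$. Let $\nu_m\le\infty$ be the largest $n$ such that all $m$-contours of $\mathbb Z^d$ with $\ell\le n$ are damped. For $n\le\nu_m$, sum over clusters of these contours to define
$$f_m^n=e_m-\sum_{X:\,0\in\operatorname{Vol}X}\frac{\phi(X)}{|\operatorname{Vol}X|}.$$
By (3) and (4), $|f_m^n-f_m^{n-1}|\le\epsilon^n$. If the contours in $Z_m^n(W)$ are also damped, then
$$\bigl|\log Z_m^n(W)+f_m^n|W|\bigr|\le\beta|\partial W|.\tag{5}$$
Indeed, the two expansions differ in three ways. The energies on $B$ contribute at most $b|\partial W|$. Clusters whose volume meets $\partial W$ contribute at most $2|\partial W|$. In finite $\Lambda$, clusters whose volume has diameter above $L/2$ contribute at most $2Ve^{-\tau L/16}\le e^{-L}$. For the whole torus only the last error occurs.

Put $\tilde f_m=f_m^{\nu_m}$, $f=\min_m\operatorname{Re}\tilde f_m$ and $\tilde a_m=\operatorname{Re}\tilde f_m-f$. An $m$-contour is *short* if $\ell(\gamma)\le n_m:=\lfloor\kappa/\tilde a_m\rfloor$, and *long* otherwise.

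**Lemma 1.** *Short contours are damped, and $|Z_m(W)|\le e^{-f|W|+\beta|\partial W|}$. If $W=\Lambda$ is finite and $\tilde a_m\ge\kappa/2L$, this bound improves by the factor $e^{-\kappa L^{d-1}/8}$.*

*Proof.* Treat $\mathbb Z^d$ first. Use induction on $W$ and $\operatorname{Vol}\gamma$, ordered by diameter and then by cardinality. Let $n=\min(n_m,\nu_m)$. The short contours lying in the set under consideration have $\ell\le n$: in $\mathbb Z^d$ by induction, and elsewhere by the result for $\mathbb Z^d$. Also $|f_m^n-\tilde f_m|\le2\epsilon^{n_m+1}\le\tilde a_m/2$.

For short $\gamma$, bound the numerator of $K(\gamma)$ by induction and the denominator by (5). Since $\tilde a_m|\operatorname{Vol}\gamma|\le C\kappa|\gamma|$,
$$|K(\gamma)|\le\exp\bigl(-\tau|\gamma|+\tfrac32\tilde a_m|\operatorname{Vol}\gamma|+C\beta|\gamma|\bigr)\le e^{-\tau|\gamma|/2}.$$

In $Z_m(W)$, fix the long external contours and let $W'$ be the rest of $W$ after their volumes are removed. The contours in $W'$ sum to $Z_m^n(W')$. Thus
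$$|Z_m(W)|\le e^{-f|W|+\beta|\partial W|}\sum e^{-\tilde a_m|W'|/2}\prod_\gamma e^{-3\tau|\gamma|/4}.$$
Regard each long volume as a tile of weight $e^{-\tau|\gamma|/2}$, and each site of $W'$ as a tile of weight $e^{-\tilde a_m/4}$. The tiles covering a given site have total weight at most $e^{-\tilde a_m/4}+\epsilon^{n_m+1}\le1$. By induction on the number of sites, the tilings of any finite set have total weight at most one. This proves the bound. In the last case of the lemma, (3) shows that the unused factor $e^{-\tilde a_m|W'|/4}\prod e^{-\tau|\gamma|/4}$ is at most $e^{-\kappa V/8L}$. ∎

Now let $z$ vary. Take a bounded neighborhood $O'$ of $\overline O$ on which the hypotheses hold and the $e_m'$ are bounded. Put $\varrho(z)=\delta\operatorname{dist}(z,\partial O')$, with $\delta\le1/2$ so small that $\varrho\sup|e_m'|\le1$. We claim that
$$\tilde a_m(z)\le\kappa/2n,\quad|z'-z|<\varrho(z)/n\quad\Longrightarrow\quad\tilde a_m(z')\le\kappa/n.\tag{6}$$

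Use induction on $n$, and choose $l$ with $\tilde a_l(z')=0$. For $j\le n/3$, the increment $f_m^j-f_m^{j-1}$ is holomorphic and bounded by $\epsilon^j$ on the disc $D(z,\varrho(z)/j)$. The same holds for $l$ on $D(z',\varrho(z')/j)$, and $\varrho(z')\ge\varrho(z)/2$. By the Schwarz lemma, each of $\tilde f_m,\tilde f_l$ changes between $z$ and $z'$ by at most
$$\frac1n+\sum_j\frac{4j\epsilon^j}{n}+4\epsilon^{n/3}\le\frac2n.$$
Hence $\tilde a_m(z')\le\tilde a_m(z)+4/n$, which proves (6).

Let $\varrho_0=\inf_O\varrho$. By mollification, choose $0\le\chi_{m,n}\le1$ equal to one near $\{z\in O:\tilde a_m\le\kappa/2n\}$, supported within $\varrho_0/2n$ of that set, and with $k$-th derivatives $O(n^k)$. Define
$$f_m=e_m+\sum_n\chi_{m,n}(f_m^n-f_m^{n-1}),\qquad Vf_{m,L}=e_m(\Lambda)-\sum_n\chi_{m,n}\log\frac{Z_m^n(\Lambda)}{Z_m^{n-1}(\Lambda)}.$$
By (6), Lemma 1 and Cauchy's estimates, these functions are smooth, with each derivative bounded uniformly in $L$. Also $\nabla(f_m-e_m)=O(\epsilon/\varrho_0)$. Since $|f_m-\tilde f_m|\le\sum_{n>\kappa/2\tilde a_m}\epsilon^n\le\tilde a_m/2$, the two definitions of $f$ agree and $\tilde a_m\le2a_m$. We obtain:

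- **(P1)** On $\{a_m<1/n\}$, the function $f_m^n$ is holomorphic, and $f_m-f_m^n$ and each of its derivatives are $O(e^{-n})$. Hence $|\bar\partial f_m|\le Ca_m$, and the Taylor series of $f_m$ at a stable point does not involve $\bar z$.
- **(P2)** $f_{m,L}\to f_m$ locally uniformly with all derivatives, and $Vf_{m,L}=\Phi_m+O(e^{-L})$. The function $f_{m,L}$ is holomorphic on $\{a_m<3\lambda/L\}$. On $\{a_m\ge\lambda/L\}$ we have $e^{-\Phi_m}=O(e^{-L}M_L)$.

Property (P1) and the holomorphy in (P2) hold because the relevant cutoffs equal one. The proof of (5), with each cluster multiplied by its cutoff, gives $V|f_{m,L}-f_m|\le\beta|\partial\Lambda|$, and the bound $e^{-L}$ on the torus. Together with the derivative bounds, this gives the convergence.

In the box, group the clusters of diameter at most $L/2$ by shape and by the faces they meet. A shape with side lengths $s_i$ has $\prod(L-s_i-1)$ positions, the product running over the directions in which it meets no face. By (4), discarding the larger clusters and then summing over all shapes changes the result by $O(e^{-L})$. This produces the polynomial $\Phi_m$, whose coefficients are smooth by the same Cauchy estimates. Finally, $M_L\ge ce^{-fV-\beta|\partial\Lambda|}$ and $|\partial\Lambda|\le2dL^{d-1}$ give the last assertion of (P2).

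*Proof of (1).* Configurations without global contours contribute the sum of $Z_m(\Lambda)$ over all labels. If $\tilde a_m\le\kappa/2L$, then $Z_m(\Lambda)=e^{-Vf_{m,L}}$. Otherwise both quantities are $O(e^{-L}M_L)$, by Lemma 1 and (P2).

In the remaining configurations, fix the global contours. The local ones sum to a product of factors $Z_m(W)$ over the complementary components. By Lemma 1 the total is at most
$$e^{-fV+\beta|\partial\Lambda|}\Bigl[\exp\Bigl(\sum_{\gamma\text{ global}}e^{-\tau|\gamma|/2}\Bigr)-1\Bigr].$$
The lower bound on the size of global contours makes this $O(e^{-L}M_L)$. ∎

***Unique Continuation:*** Take $z_0=0$. Let $\mathcal C$ be a class at $0$ with representative $m_0$, and define
$$g=\bigl(f_m-f_{m_0}-(f_m-f_{m_0})(0)\bigr)_{m\in\mathcal C},\qquad\Psi=\min_{n\notin\mathcal C}\operatorname{Re}f_n-\min_{m\in\mathcal C}\operatorname{Re}f_m.$$
The vector $g$ vanishes to infinite order at $0$. Call $\mathcal C$ *exposed* if there are $k\ge1$, $\alpha\ne0$ and $c_n>0$ such that
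$$f_n-f_{m_0}=\text{const}+c_n\alpha z^k+O(|z|^{k+1})\qquad\text{for all }n\in Q(0)\setminus\mathcal C.$$
If there are at most two classes, each is exposed.

**Lemma 2.** *Let $\mathcal C$ be exposed. In a small disc about $0$, $g$ vanishes on $\Omega=\{\Psi>0\}$, so that $Q=\mathcal C$ there. In the same disc,*
$$|g|\le C_j\,a_m^{\,j}\qquad\text{for all }m\in\mathcal C\text{ and }j\ge1.\tag{7}$$

*Proof. Step 1.* We use the similarity principle of Carleman, Bers and Vekua [11]. On $\Omega$ some member of $\mathcal C$ is stable, so $a_m\le2|g|$ for $m\in\mathcal C$. By (P1), $|\bar\partial g|\le C|g|$ there. Thus $\bar\partial g=\mathsf Ag$ on $\Omega$ for a bounded measurable matrix $\mathsf A$, which we extend by zero.

The Cauchy transform $T$ on a disc of radius $s$ satisfies $\bar\partial T=\mathrm{id}$ and has norm at most $2s$ on $L^\infty$. For small $s$, the equation $\mathsf R=I-T(\mathsf{RA})$ therefore has a continuous solution with $\|\mathsf R-I\|\le1/2$. Then $h=\mathsf Rg$ satisfies $\bar\partial h=0$ in distributions on $\Omega$. So $h$ is holomorphic there, and $|h|\asymp|g|$.

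If $\mathcal C=Q(0)$, then $\Omega$ is the whole disc. Since $h$ vanishes to infinite order at $0$, we get $g\equiv0$. From now on assume $\mathcal C\ne Q(0)$.

*Step 2.* Using only tangency and $a_m=O(|z|^k)$ for $m\in\mathcal C$, we show that
$$|g(z)|\le C\exp(-c|z|^{-k}).\tag{8}$$
Replace the functions $f_m$ by $f_m^n$ in $g$, obtaining $g^n=\sum_j g^n_jz^j$. By (P1), this function is holomorphic and within $Ce^{-n}$ of $g$ on the disc of radius $r_n=cn^{-1/k}$. Also $g_j^n\to0$ as $n\to\infty$. For $j\le n/2$, Cauchy's estimate applied to $g^{l+1}-g^l$ gives
$$|g_j^n|r_n^j\le C\sum_{l\ge n}e^{-l}\Bigl(\frac{l+1}n\Bigr)^{j/k}\le C\sum_{l\ge n}e^{-l}e^{(l+1-n)/2}\le C'e^{-n}.$$
For $j>n/2$ we use $|g_j^n|r_n^j\le C$. Hence $|g|\le C2^{-n/2}$ on $|z|\le r_n/2$, which is (8).

*Step 3.* Rotate so that $\alpha>0$, and write $z=se^{i\varphi}$ with $s$ small. For $m\in\mathcal C$ and $n\in Q(0)\setminus\mathcal C$,
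$$\operatorname{Re}(f_n-f_m)=c_n\alpha s^k\cos k\varphi+O(s^{k+1}),$$
and this expansion may be differentiated in $\varphi$. So $\Psi\ge cs^k$ where $\cos k\varphi\ge1/2$, and $\Psi\le-cs^k$ where $\cos k\varphi\le-1/2$. In between, $\Psi$ is monotone in $\varphi$ at rate at least $cs^k$. Thus $\Omega$ has $k$ components, each containing one of the curved sectors $\{\operatorname{Re}z^k>C|z|^{k+1}\}$.

We now argue as in Watson's uniqueness theorem. In the variable $t=z^{-k}$, a sector becomes $\{\operatorname{Re}t>C|t|^{1-1/k}\}$ with $|t|$ large. For large $R$, the map $t=w+w^{1-1/(2k)}$ sends $\{\operatorname{Re}w\ge R\}$ into this set. By (8), $h$ becomes a holomorphic function on a closed half-plane, bounded by $Ce^{-c|w|}$. Such a function is zero, since otherwise $\int\log|h(R+iy)|(1+y^2)^{-1}dy>-\infty$. The identity theorem now gives $g=0$ on each component of $\Omega$.

*Step 4.* All derivatives of $g$ vanish on $\overline\Omega$, so $|g|\le C_j\operatorname{dist}(z,\Omega)^j$. For $z\notin\Omega$, Step 3 gives
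$$\operatorname{dist}(z,\Omega)\le Cs\min(1,|\Psi|s^{-k})\le C|\Psi|^{1/k}\le Ca_m^{1/k}.$$
This proves (7). ∎

*Proof of Theorem 1.* The case of one class is Step 1. With two classes, represented by $m$ and $n$, apply Lemma 2 to each. Near $0$, the set $\mathcal G$ is then $\{\Psi=0\}$, which meets each small circle in $2k$ points. Both $m$ and $n$ are stable at these points, so they are the $2k$ zeros of $\operatorname{Re}(f_n-f_m)$ on that circle. Apply the implicit function theorem to $s^{-k}\operatorname{Re}(f_n-f_m)$. ∎

***Location of the Zeros:*** For an integer $p\ge1$, call $z$ *$p$-good* if
$$\sup_{|w-z|\le V^{-2}}|Z_L(w)|\ge V^{-p}M_L(z).$$
We use repeatedly that $\log M_L$ is locally Lipschitz with constant $CV$.

**Lemma 3.** *For large $L$, a cell containing a $p$-good point of $\mathcal K$ is sharp, with constants $c=1/(4p)$ and $p$.*

*Proof.* Write $Z_L(z+t/V)/M_L(z)=\sum h_jt^j$. By (1), $|h_j|\le C$. Goodness then forces $|h_j|\ge V^{-p}/2$ for some $j\le p$.

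For $s\le e^{-cL}$, the largest index maximizing $|h_j|s^j$ is therefore at most $p$. It is nondecreasing in $s$, so it takes the same value $j$ at two consecutive radii among $100^{-i}e^{-cL}$, $0\le i\le p+1$. At their geometric mean $s$, we have $|h_l|s^l\le10^{-|l-j|}|h_j|s^j$ for all $l$.

The series thus has exactly $j$ zeros in $|t|<s$. On $|t|=s$ its modulus is at least $\frac79|h_j|s^j\ge c'V^{-p}e^{-L/4}$. This circle meets no cell, so it encloses the cell of $z$. Finally $j\ge1$, because $|h_0|<e^{-L/2}$. ∎

*Proof of Theorem 2(b).* By compactness, it suffices to show that all points near a given $z_0\notin E$ are $p$-good, for some $p$ and all large $L$. We use a Wronskian, a classical device for exponential sums [12].

Each class at $z_0$ is a singleton or exposed. In the box, Lemma 2 and nonresonance force every class to be a singleton. For a class $\mathcal C$ with representative $m$, put
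$$A_m=\sum_{n\in\mathcal C}q_ne^{-V(f_n-f_m)(z_0)}.$$
By Lemma 2 and nonresonance, $|A_m|\ge1/V$ for large $L$.

For $z$ near $z_0$, let $I$ be the set of representatives with $a_m(z)<2\lambda/L$. By (1), (7) and (P2), on $D(z,1/V)$ we have
$$Z_L=G+O(V^{-\infty}M_L),\qquad G=\sum_{m\in I}A_me^{-Vf_{m,L}},\tag{9}$$
where $V^{-\infty}$ stands for every negative power of $V$. The terms of $G$ are holomorphic there, and the largest has modulus at least $cM_L/V$.

The entries of the determinant
$$\mathcal W_L=\det\bigl[e^{Vf_{m,L}}(V^{-1}\partial_z)^je^{-Vf_{m,L}}\bigr]_{m\in I,\ 0\le j<|I|}$$
converge with all derivatives to $(-f_m')^j$. Hence $\mathcal W_L\to\pm\prod_{m<n}(f_m'-f_n')$. This product has a nonzero Taylor series at $z_0$, because the classes are distinct. So for some $k$ we have $|\partial_z^k\mathcal W_L|\ge c$ on a fixed neighborhood of $z_0$, for all large $L$.

By Cauchy's estimate, $|\mathcal W_L(w)|\ge cV^{-2k}$ at some $w$ with $|w-z|=V^{-2}/2$. Cramer's rule gives $V^{-j}|G^{(j)}(w)|\ge cV^{-2k-1}M_L$ for some $j<r$. A second application of Cauchy's estimate shows that $z$ is $(2k+r+1)$-good. There are only finitely many sets $I$, so the proof is complete. ∎

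*Proof of Theorem 2(a).* The set $U$ is dense, since in any disc it contains a point minimizing $|Q|$. It is disjoint from $E$, so each of its points is $p$-good for some $p$ and all large $L$.

The functions $u_L=V^{-1}\log|Z_L|$ are subharmonic, and $u_L\le-f+o(1)$. By the compactness theorem [13], every subsequence has a subharmonic $L^1_{\rm loc}$ limit point $u\le-f$. By goodness and the same theorem, $\sup_Du\ge-f(z)$ for every closed disc $D$ centered at $z\in U$. Upper semicontinuity gives $u=-f$. Taking Laplacians proves the convergence.

Since $f$ is locally Lipschitz, $\mu(D(z,s))\le Cs$. So $\mu$ vanishes on sets of zero length. It also vanishes on $U$, where $f$ is harmonic.

Let $S$ consist of the points where two non-tangent stable phases have equal slopes $f_m'$, or three stable phases have non-collinear slopes. A point of the first kind is an isolated zero of $f_m'-f_n'$. A point of the second kind is an isolated zero of $(\operatorname{Re}(f_l-f_m),\operatorname{Re}(f_l-f_n))$. Hence $S$ is countable.

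At $z_0\in\mathcal G\setminus S$ there are at least two classes, by Theorem 1, and their slopes are distinct and collinear. So $z_0$ lies on one of the smooth curves
$$\Gamma_{mn}=\{\operatorname{Re}(f_m-f_n)=0,\ \nabla\operatorname{Re}(f_m-f_n)\ne0\}.$$
As $s\to0$, the function $(f(z_0)-f(z_0+s\xi))/s$ converges locally uniformly to $\max_{m\in Q(z_0)}\operatorname{Re}(-f_m'(z_0)\xi)$. Taking Laplacians gives
$$\frac{\mu(D(z_0,s))}{2s}\longrightarrow\frac1{2\pi}\max_{m,n\in Q(z_0)}|f_m'-f_n'|>0.\tag{10}$$
Differentiation of measures yields the density. ∎

*Proof of Theorem 2(c).* Put $p=6r+3$, and call a zero *bad* if it is not $p$-good. Let $\nu\le\mu$ be a limit point of the counting measures of bad zeros, divided by $V$. By (10) and the Besicovitch differentiation theorem, $\nu=0$ will follow once $\nu(D(z_0,s))=o(s)$ for $\mu$-almost every $z_0$.

Take $z_0\in\mathcal G\setminus S$, and rotate so that the differences of slopes are real. The two classes with extreme slopes are exposed. Let $m_\pm$ represent them, and put $\Gamma=\Gamma_{m_+m_-}$ and $P=\{a_{m_+}=a_{m_-}=0\}$. The tangent to $\Gamma$ at $z_0$ is vertical. Discarding a set of zero length, we may assume that $z_0$ is a density point of $P$ in $\Gamma$.

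We first show that a point $z$ near $z_0$ is $p$-good if $a_m(z)\le V^{-1}\log V$ for $m=m_+$ or $m=m_-$. Let $J$ be the set of phases outside the class of $m$ with $a_n(z)<2\lambda/L$. As in (9), on $D(z,1/V)$,
$$Z_L=A_me^{-Vf_{m,L}}+\sum_{n\in J}q_ne^{-Vf_{n,L}}+O(V^{-\infty}M_L).$$
Put $v_n=f_{n,L}'(z)$. At $z+t/V$, each exponential is a constant times $e^{-v_nt}R_n(t)$, where $R_n(0)=1$ and $R_n^{(j)}(0)=O(V^{-j/2})$. Apply $\prod_{n\in J}(\partial_t+v_n)^6$ at $t=0$. The terms in $J$ contribute $O(V^{-3}M_L)$. The first term contributes at least $cV^{-2}M_L$ in modulus, since $|v_n-v_m|\ge c$. By Cauchy's estimate, $z$ is $p$-good.

Now let $z$ be a bad zero near $z_0$. Let $w$ be a nearest point of $P$, and put $\delta=|z-w|$. By the preceding paragraph, $w$ is $p$-good and $\delta\ge cV^{-1}\log V$. Jensen's formula, centered within $V^{-2}$ of $w$, bounds the number of zeros in $D(z,3\delta)$ by $C(V\delta+\log V)\le C'V\delta$.

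At $w$, the function $\Psi$ of each extreme class is nonnegative. Along any short segment from $w$ with slope between $-10$ and $10$, one of these two functions increases strictly. By Lemma 2, $m_+$ or $m_-$ is stable on that segment. Since $z$ is bad, $z-w$ must be steeper. As $\Gamma$ is nearly vertical, it passes within $\delta/4$ of $z$. So $D(z,\delta)$ contains a piece of $\Gamma\setminus P$ of length at least $\delta$.

By Vitali's covering lemma, the number of bad zeros in $D(z_0,s)$ is at most $CV$ times the length of $(\Gamma\setminus P)\cap D(z_0,2s)$. This length is $o(s)$. Hence $\nu=0$, and Lemma 3 applies to the remaining zeros. ∎

*Proof of Theorem 2(d).* The function $Z_L(z)$ is affine in $t$. Consider the labels with $\tilde a_l\le\kappa/2L$. Only clusters whose volume contains the corner depend on $t$. By (4), $Z_l(\Lambda)$ thus equals its value at $t=(1,\dots,1)$ times $t_le^{O(\epsilon)}$. In particular, $M_L$ varies with $t$ by a bounded factor.

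Choose the label $m$ with the largest such term, and double $t_m$. By the proof of (1), $Z_L(z)$ changes by at least $cM_L$. So the set of $t$ with $|Z_L(z)|<V^{-6}M_L$ has measure $O(V^{-6})$. Sum over a $V^{-2}$-net of $\mathcal K$, which has $O(V^4)$ points. By Borel-Cantelli, for almost every $t$ all points of $\mathcal K$ are 7-good for large $L$. Exhaust $O$ by compact sets, and apply Lemma 3 and the proof of (a). ∎

We now consider three examples.

***Ising Model:*** Let
$$H=J\sum_{\langle x,y\rangle}(\sigma_x-\sigma_y)^2-h\sum_x\sigma_x,\qquad\sigma_x=\pm1,$$
with Boltzmann weight $e^{-H}$ and periodic or free boundary conditions. Label a site by its spin if all adjacent spins agree with it, and mark it otherwise. A contour contains at least $3^{-d}|\gamma|$ unsatisfied bonds, so (H1)–(H3) hold for large $\operatorname{Re}J$. Bounded boundary fields may be added. With $z=h$ the two slopes are distinct, and Theorem 2 locates all zeros in any compact set.

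Now fix $h=i\pi/2$ on the torus and take $z=e^{-J}$. Reversing all spins multiplies the weight by $(-1)^V$. Hence $Z_L\equiv0$ for odd $L$, while even $L$ are nonresonant. Resonance can also change the limiting density. For $\rho=0$ and $(e_1,e_2,e_3)=(0,i\pi,z)$, we get $Z_L=1+(-1)^V+e^{-Vz}$, which has no zeros for odd $L$.

***Blume-Capel Model:*** Take the same Hamiltonian with $\sigma_x\in\{-1,0,1\}$, $h=0$ and $z=e^{-J}$ small. All ground state energies vanish, so the degeneracy-removing condition fails at every $z$. There are two phases, with $q_0=1$ and $q_\pm=2$. Counting single spin flips gives
$$f_\pm-f_0=z^{2d}+O(|z|^{4d-2}).$$
By Theorem 2, the zeros on the torus in a small disc about $0$ are exponentially close to the solutions of
$$V(f_\pm-f_0)=\log2+(2j+1)\pi i,\qquad j\in\mathbb Z.$$
They accumulate on $4d$ arcs meeting at the origin, with density asymptotic to $(d/\pi)|z|^{2d-1}$. The nearest ones lie at distance of order $L^{-1/2}$. Similar patterns of rays occur in the phenomenological theory of higher-order transitions [14].

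***A Four-Phase Model:*** We prove Theorem 3. Let $d=3$, let $O$ be the unit disc, and put
$$e_1=0,\qquad e_2=i\pi,\qquad e_3=e^{i\theta}z,\qquad e_4=e^{-i\theta}z,\qquad\theta=2\pi/5.$$
Among local contours, only 1-contours will have nonzero weight, so $f_m=e_m$ for $m\ge2$. We choose the weights so that phases 1 and 2 are tangent at $0$ without coexisting on an open set.

*The target.* Define
$$\sigma(z)=\frac1{2\pi i}\int e^{sz-s^{4/5}}ds,$$
integrating along the two rays $\arg s=\pm3\pi/5$. For $z>0$ this is the density of the one-sided stable law of index $4/5$, which is positive [15]. All its Taylor coefficients at $0$ vanish, as one sees by closing the contour to the right.

Let $\mathcal A_T$ be the Banach algebra of series $\sum c_{jk}(z)u^jv^k$, with coefficients bounded and holomorphic on $|z|<2$, and with norm $\sum\|c_{jk}\|_\infty e^{T(j+k)^{4/5}}$. Substitute $u=e^{-e_3}$ and $v=e^{-e_4}$. Each element then has a value at every point of $[0,1)$ and a formal Taylor series at $0$. Both operations are continuous homomorphisms, coefficientwise in the second case. Cutting the rays into unit intervals represents $\sigma$ as an element of $\mathcal A_{1/20}$, because $\cos(12\pi/25)>1/20$.

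*The contours.* Let $N$ run over the powers of two from a large $N_0$ on. Choose connected sets $\gamma_N$ of size $O(N^{2/3})$ and strictly increasing diameter, whose interior $W_N$ has two components of each volume $1,2,4,\dots,N$. A chain of walls around nearly cubic boxes will do.

Given a polynomial $P_N(u,v)$ of degree at most $N$, associate a labeling of $\gamma_N$ with each monomial $u^jv^k$. The exterior gets label 1. Components of total volume $j$ get label 3, components of total volume $k$ get label 4, and the rest get label 2. Its weight is the coefficient of the monomial, times the sign that cancels the contribution of label 2. The weights $K$ on this support then sum to $P_N/Z_1(W_N)$. Translates get the same weights, and all other contours get weight zero.

*The iteration.* We find the $P_N$ by a Newton scheme of Nash-Moser type. Constants may depend on $\tau$ but not on $N_0$. Put $T_{N_0}=1/20$ and $T_{2N}=T_N-N^{-1/20}$, so that $T_N\ge1/40$. Let $\eta=e^{-N_0^{0.7}}/\|\sigma\|$.

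Suppose that for $N'<N$ we have weights $k_{N'}\in\mathcal A_{T_N}$ on the translates of $\gamma_{N'}$, of norm at most $e^{-\tau|\gamma_{N'}|}$. Their cluster expansion converges in the algebra, being dominated termwise by the one with weights $-\|k_{N'}\|$. Let $\psi_N$ be their pressure and $\Xi_N$ their partition function in $W_N$. Assume that $R_N=\eta\sigma-\psi_N$ satisfies
$$\|R_N\|_{T_N}\le e^{-N^{0.7}}.\tag{11}$$
This holds for $N=N_0$, where $\psi_{N_0}=0$.

Adding a weight $k$ on $\gamma_N$, of norm at most $e^{-\tau|\gamma_N|}$, changes the pressure by $kH_N+O(\|k\|^2e^{CN^{2/3}})$. Here $-\log H_N$ is the sum over existing clusters incompatible with $\gamma_N$, and the remainder is bounded by Cauchy's estimate in $k$. Put $Y_N=\Xi_Ne^{-\eta\sigma|W_N|}$. By the cluster expansion and (11), both $\log H_N$ and $\log Y_N$ have norm $O(N^{2/3})$.

Let $P_N$ be the part of $R_NY_N/H_N$ of degree at most $N$, and put $k_N=P_N/Y_N$. Then
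$$\|P_N\|,\ \|k_N\|\le e^{-N^{0.7}+CN^{2/3}}.\tag{12}$$
Passing from $T_N$ to $T_{2N}$ gains a factor $e^{-N^{3/4}}$ on terms of degree above $N$. Therefore
$$\|R_{2N}\|_{T_{2N}}\le e^{CN^{2/3}}\bigl(e^{-N^{3/4}}+e^{-2N^{0.7}}\bigr)\le e^{-(2N)^{0.7}}.$$
For large $N_0$ this closes the induction, and (12) gives (H3).

*Tangency.* The Taylor series of $\sigma$ is zero. By induction on $N$, the actual partition function $Z_1(W_N)$ has the same Taylor series as $\Xi_N$ and $Y_N$, and $P_N/Z_1(W_N)$ has that of $k_N$. In particular, all 1-contours are damped at $0$. Since $\psi_N\to\eta\sigma$, we have $\tilde f_1(0)=0$, and (P1) shows that $f_1$ has Taylor series zero. Thus $0\in E$. Step 2 of Lemma 2, with $k=1$, gives
$$|f_1(z)|\le Ce^{-c/|z|}.\tag{13}$$

*No coexistence on an open set.* Since $\nabla f_1$ is small, only the pair $1,2$ needs attention. Consider
$$\Omega=\{z\in O:\min(\operatorname{Re}e_3,\operatorname{Re}e_4)>\min(0,\operatorname{Re}f_1)\}.$$
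Each point of $\Omega$ is joined to $(0,1)\subset\Omega$ by a vertical segment in $\Omega$, so $\Omega$ is connected. The set where equality holds has empty interior.

The points of $\Omega$ at which 1 and 2 are stable and tangent form a relatively closed set, which is open by Theorem 1. So coexistence on an open set would imply $f_1\equiv0$ on $\Omega$. At $z=1/2$, Lemma 1 and (5) would then give $|Z_1(W_N)|\ge e^{-CN^{2/3}}$. By (12), the cluster expansion would be dominated by the single support $\gamma_{N_0}$, whose weight is $P_{N_0}$. As $N_0\to\infty$, this gives
$$-f_1(1/2)=\eta\bigl(\sigma(1/2)+o(1)\bigr)\ne0,$$
a contradiction.

*The zeros.* Let $L$ be odd, and let $D_L$ have center $L^{-7/4}$ and radius $L^{-7/4}/10$. On the concentric disc of twice the radius, $M_L\le C$, and (13) gives
$$F_L=2e^{-Vz\cos\theta}\cos(Vz\sin\theta)+O(e^{-cL^{7/4}}).$$
The exponential prefactor has modulus at least $e^{-CL^{5/4}}$. By comparison of winding numbers, (2) has a solution within $o(1/V)$ of each zero of the cosine in $D_L$. These are the required solutions.

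Form a second model by giving weight $e^{-\tau L}$ to each closed straight line in the first coordinate direction, surrounded by label 2. These contours are global, so $F_L$ is unchanged. They cannot occur together with the other contours of nonzero weight, so $Z_L$ changes by $\pm L^2e^{-\tau L}(1+o(1))$. Hence one of the two models has $|Z_L|\ge e^{-\tau L}$ at the center of $D_L$ for infinitely many odd $L$. Since $|Z_L|\le C$ on the doubled disc, Jensen's formula allows only $O(L)$ zeros in $D_L$. ∎

To summarize, the degeneracy-removing condition can be replaced by unique continuation, for periodic as well as weak boundary conditions. The remaining obstructions are resonance and tangency among four or more coexisting phases, and both occur. Our example of the second is a contour model; we do not know whether a finite-range spin system can behave in the same way. Boundary conditions that strongly favor one phase are not treated here.
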